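\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\St}{St}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Stark's Conjecture for Multiquadratic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}
Throughout, $K/k$ is a multiquadratic extension of number fields: it
is normal, and $G = \Gal(K/k)$ is elementary abelian of order
$2^m \ge 2$. We fix a finite set $S$ of places of $k$ containing the
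infinite and the ramified ones. The $2$-rank of the $S$-class group of
$k$ will be denoted by $\rho$, the number of roots of unity in $K$ by
$e$, and the $L$-series of a character $\chi$ of $G$ without its Euler
factors at $S$ by $L_S(s,\chi)$. Absolute values are normalized as in
the product formula. Suppose that $|S| \ge 2$ and that some $v \in S$
splits completely in $K$, and let $w$ be a place above $v$. Stark's
rank one conjecture $\St(K/k,S)$ (see \cite{St} and
\cite[IV, \S 2]{Ta2}) predicts an $S$-unit $\eps \in K$ such that
\begin{enumerate}
\item[(a)] $L_S'(0,\chi) = -\frac1e \sum_{g \in G} \chi(g)
           \log |\eps^g|_w$ for all $\chi$;
\item[(b)] $|\eps|_{w'} = 1$ for all $w' \nmid v$ if $|S| \ge 3$, and
           $|\eps|_{w'}$ is the same for all $w' \mid v'$ if
           $S = \{v,v'\}$;
\item[(c)] $K(\sqrt[e]{\eps}\,)$ is abelian over $k$.
\end{enumerate}

Stark \cite{St} proved his conjecture for all abelian extensions of
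$\Q$ and of imaginary quadratic fields. For an arbitrary base field,
the case $m=1$ is in Tate's book \cite[IV, \S 5]{Ta2}, and Sands
\cite{Sa1,Sa2} dealt with general $m$ under restrictions on the primes
above $2$. Dummit, Sands and Tangedal \cite{DST} then found a unit
satisfying (a) and (b) in every multiquadratic extension, and they
proved (c) for $m = 2$ and for $m \le |S| + \rho - 2$. For finite $v$
the conjecture is now a special case of the Brumer--Stark theorem of
Dasgupta, Kakde, Silliman and Wang \cite{DKSW}.

For real $v$, the case Stark had in mind for Hilbert's twelfth problem,
one always has $m \le |S|+\rho-1$. What \cite{DST} leaves open is thus
the largest multiquadratic extension of $k$ that is unramified outside
$S$ and split at $v$. This field has $m = |S|+\rho-1$ whenever $S$
contains the primes above $2$, and the conjecture for it implies the
conjecture for all its subfields.

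Rubin \cite{Ru} extended Stark's conjecture to zeros of higher order
and proved his version for $m = 1$. Results for multiquadratic
extensions, on Rubin's conjecture and on variants and refinements of
it, are due to Sands \cite{Sa3}, Macias Castillo \cite{MC}, and
Bullach and Mac\'ias Castillo \cite{BM}. They hold for sufficiently
large $S$, and as far as I know none of them reaches the boundary case
just described when $m \ge 3$.

We will prove $\St(K/k,S)$ for every real $v$, and hence {\em for all
multiquadratic extensions of totally real fields}. We also prove
Rubin's conjecture for all multiquadratic extensions of totally real
fields having units of every signature. For complex $v$ we obtain
Stark's conjecture with at most one exception $K$ for each pair
$(k,S)$; this exception we cannot settle.

There are two steps. An index computation shows that the $L$-values of
the quadratic subfields agree, up to odd factors, with the character
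values of a single determinant in the group ring. Kummer theory then
shows that all these values are divisible by $2^{m-1}$, so that the
unknown odd factors do not matter modulo $2^m$. The first step is a
form of Tate's theorem on rational characters \cite[II, \S 6]{Ta2}.
Expressing Rubin's elements by determinants formed from a Tate sequence
is an idea of Burns \cite{Bu}, developed further in \cite{BKS}, and
divisibility arguments that combine degree $p$ subextensions are used
in \cite{DST,MC,BM}. The last factor $2$ comes from comparing with the
determinant, instead of asking each character to contribute an integral
term.

\section{The Main Theorem}
We work with Rubin's formulation. Let $V = \{v_1, \ldots, v_r\}$,
$r \ge 1$, be a proper subset of $S$ consisting of places that split
completely in $K$, and fix $w_i \mid v_i$. Let $T$ be a finite set of
primes of $k$ outside $S$. For an intermediate field $F$ of $K/k$,
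\begin{itemize}
\item $F_T^\times$ is the group of elements of $F^\times$ that are
      $\equiv 1$ modulo every prime above $T$;
\item $U_F$ is the group of $S$-units in $F_T^\times$, and $R_F$ is
      its regulator;
\item $\Cl_{S,T}(F)$ is the group of fractional ideals prime to $T$ of
      the ring of $S$-integers of $F$, modulo those generated by
      elements of $F_T^\times$, and $h_F$ is its order.
\end{itemize}
We always assume that $U = U_K$ is torsion free. Let $t$ be the
$2$-rank of $\Cl_{S,T}(k)$; note that $t \ge \rho$. Finally put
$d = |S|-1-r$.

For a $G$-module $M$, let $M^\chi$ be the subgroup on which $G$ acts
through $\chi$. With $e_\chi = 2^{-m} \sum_g \chi(g) g$ we have
$\Z[G]^\chi = \Z \cdot 2^m e_\chi$. The order of vanishing of
$$ L_{S,T}(s,\chi) = L_S(s,\chi) \prod_{\fp \in T}
   \big(1 - \chi(\fp) N\fp^{1-s}\big) $$
at $s=0$ is the rank of $U^\chi$. This rank is $|S|-1$ for $\chi = 1$,
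and otherwise it is the number of places in $S$ that split in the
quadratic extension belonging to $\chi$ (see \cite[I, \S 3]{Ta2}). In
particular it is at least $r$, and we call $\chi$ {\em minimal} if it
equals $r$. Put $c_\chi = \lim_{s \to 0} s^{-r} L_{S,T}(s,\chi)$.

Given $G$-homomorphisms $\phi_1, \ldots, \phi_r: U \to \R[G]$, we let
$\phi_1 \wedge \cdots \wedge \phi_r$ be the linear map on
$\R \otimes \bigwedge^r_{\Z[G]} U$ that sends
$u_1 \wedge \cdots \wedge u_r$ to $\det(\phi_i(u_j))$. Put
$\ell_i(u) = -\sum_g \log|u^g|_{w_i}\, g^{-1}$. The Rubin--Stark
element is the unique $\eta \in \R \otimes \bigwedge^r_{\Z[G]} U$ with
$$ (\ell_1 \wedge \cdots \wedge \ell_r)(\eta) = \sum_\chi c_\chi e_\chi,
   \qquad e_\chi \eta = 0 \quad \text{unless $\chi$ is minimal}. $$
Rubin's conjecture \cite[Conj. B$'$]{Ru} says that $\eta$ lies in
$\Q \otimes \bigwedge^r_{\Z[G]} U$ and that
$$ (\phi_1 \wedge \cdots \wedge \phi_r)(\eta) \in \Z[G] \qquad
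   \text{for all } \phi_1, \ldots, \phi_r \in \Hom_G(U,\Z[G]). $$
By \cite[Prop. 2.5]{Ru}, $\St(K/k,S)$ holds if and only if Rubin's
conjecture holds for $V = \{v\}$ and every $T$ for which $U$ is torsion
free.

For minimal $\chi$ we define a number $q_\chi$ as follows. If
$\chi = 1$, put $q_\chi = h_k$. If $\chi \ne 1$, let $F$ be the fixed
field of $\ker \chi$, let $\sigma$ generate $\Gal(F/k)$, and put
$$ q_\chi = 2^d \, (U^\chi : U_F^{1-\sigma}) \, h_F/h_k. $$
The class number formulas for $F$ and $k$ will give
\begin{equation}\label{E1}
  e_\chi \eta = \pm\, 2^{-mr} q_\chi \cdot u_1 \wedge \cdots \wedge u_r,
\end{equation}
where $u_1, \ldots, u_r$ is a basis of $U^\chi$. We then show that all
the $q_\chi$ come from one homomorphism:

\begin{prop}\label{P1}
There are finitely generated projective $\Z[G]$-modules $P$ and $Q$,
the rank of $P$ exceeding that of $Q$ by $r$, and a $G$-homomorphism
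$\psi: P \to Q$ with kernel $U$, such that
\begin{equation}\label{E2}
  \# \cok \big(\psi: P^\chi \lra Q^\chi\big) = q_\chi
  \qquad \text{for all minimal } \chi,
\end{equation}
and such that
\begin{equation}\label{E3}
  \dim_{\F_2} \ker \big(\psi: (P/2P)^G \lra (Q/2Q)^G\big) \ge |S|-1+t.
\end{equation}
\end{prop}

Granting (\ref{E1}) and Prop. \ref{P1} for now, we can prove

\begin{thm}\label{T1}
Rubin's conjecture holds for $K/k$, $S$, $T$ and $V$ whenever
\begin{equation}\label{E4}
  m \le |S| + t - r.
\end{equation}
\end{thm}

\begin{proof}
The rationality of $\eta$ follows from (\ref{E1}). Let
$\phi_1, \ldots, \phi_r \in \Hom_G(U,\Z[G])$ and
$\theta = (\phi_1 \wedge \cdots \wedge \phi_r)(\eta)$. Since $P/U$
embeds into $Q$, it is torsion free, and the $\phi_i$ extend to $P$
(see Lemma \ref{L1} below). We get a map
$$ \Psi = (\psi, \phi_1, \ldots, \phi_r): P \lra Q \oplus \Z[G]^r $$
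between projective modules of equal rank. Let $\psi^\chi$ and
$\Psi^\chi$ denote the maps induced on the $\chi$-parts. We claim that,
with respect to any $\Z$-bases,
\begin{equation}\label{E5}
  \chi(\theta) = \pm \det \Psi^\chi \qquad \text{for all } \chi.
\end{equation}
If $\chi$ is not minimal, then $U^\chi$ has rank $> r$, so $\Psi^\chi$
is not injective and both sides vanish. If $\chi$ is minimal, write
$\phi_i(u_j) = a_{ij} \cdot 2^m e_\chi$ with $a_{ij} \in \Z$. Then
$\chi(\theta) = \pm q_\chi \det(a_{ij})$ by (\ref{E1}). On the other
hand, the exact sequence
$$ 0 \lra \ker \Psi^\chi \lra U^\chi \lra (\Z[G]^\chi)^r
     \lra \cok \Psi^\chi \lra \cok \psi^\chi \lra 0 $$
and (\ref{E2}) show that $\det \Psi^\chi = \pm q_\chi \det(a_{ij})$.
This proves (\ref{E5}). In particular the $\chi(\theta)$ are integers,
and so $2^m \theta \in \Z[G]$.

Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator. As
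$G$ is a $2$-group, $\Lambda = \Z_{(2)}[G]$ is a local ring, and $P$ and
$Q$ become free over $\Lambda$. Choose bases, let $M$ be the matrix of
$\Psi$, and put $\Delta = \det M \in \Lambda$. Multiplying the bases by
$2^m e_\chi$ gives $\Z_{(2)}$-bases of the $\chi$-parts, in which
$\Psi^\chi$ has the matrix $\chi(M)$. By (\ref{E5}), therefore,
$$ \chi(\theta) = z_\chi \cdot \chi(\Delta) \qquad
   \text{with } z_\chi \in \Z_{(2)}^\times. $$

The matrices $\chi(M)$ all have the same reduction modulo $2$, namely
the matrix of $\Psi$ on $(P/2P)^G$. The $\phi_i$ impose $r$ linear
conditions on the kernel in (\ref{E3}), so the kernel of this reduction
has dimension at least $|S|-1+t-r$, which is $\ge m-1$ by (\ref{E4}).
Thus every $\chi(\Delta)$ is divisible by $2^{m-1}$. Since $z_\chi - 1$
is divisible by $2$ and $2^m e_\chi \in \Z[G]$, we find
$$ \theta - \Delta = \sum_\chi (z_\chi - 1) \chi(\Delta)\, e_\chi
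   \in \Lambda. $$
Hence $\theta \in \Lambda \cap 2^{-m} \Z[G] = \Z[G]$.
\end{proof}

The inequality (\ref{E4}) is often automatic. Let
$$ E = \{a \in k^\times : \ord_\fp a \text{ is even for all }
        \fp \notin S\}/k^{\times 2}; $$
comparing $E$ with the Kummer group of $K/k$, we will obtain the next
two theorems.

\begin{thm}\label{T2}
Suppose that $V$ contains no complex place, and that the units of $k$
assume all combinations of signs at the real places in $V$. Then
Rubin's conjecture holds for $K/k$, $S$, $T$ and $V$. In particular, it
holds for all multiquadratic extensions of a totally real field with
units of every signature.
\end{thm}

\begin{thm}\label{T3}
Let $K/k$ be multiquadratic. Stark's conjecture $\St(K/k,S)$ holds if
the split place $v$ is real or finite, and hence whenever $k$ is
totally real. If $v$ is complex, it holds except possibly for
$K = k(\sqrt{E}\,)$.
\end{thm}

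\section{The proofs}
\subsection*{Proof of (\ref{E1})}
Let $\chi$ be minimal, and put $R_\chi = |\det(\log |u_j|_{w_i})|$. For
$u \in U^\chi$ we have $\ell_i(u) = -2^m \log|u|_{w_i}\, e_\chi$, hence
$$ (\ell_1 \wedge \cdots \wedge \ell_r)(u_1 \wedge \cdots \wedge u_r)
   = \pm 2^{mr} R_\chi\, e_\chi. $$
It is therefore enough to show $|c_\chi| = q_\chi R_\chi$. We use the
class number formula in the form given by Gross \cite[\S 1]{Gr}: the
leading coefficient at $s = 0$ of the $(S,T)$-modified zeta function of
$F$ is $\pm h_F R_F$.

If $\chi = 1$ is minimal, then $d = 0$ and $R_\chi = R_k$, and we are
done. If $\chi \ne 1$, then $|c_\chi| = h_FR_F/h_kR_k$. The field $F$
has two places above each $v_i$ and a single place above each of the
other $d+1$ places in $S$; we omit one of the latter when forming
$R_F$. The kernel of $1-\sigma$ on $U_F$ is $U_k$. A basis of $U_k$ can
therefore be completed to a basis of $U_F$ by elements
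$x_1, \ldots, x_r$ such that the $x_j^{1-\sigma}$ form a basis of
$U_F^{1-\sigma}$.

In the regulator matrix, subtract the column belonging to $w_i$ from
that of the other place above $v_i$. The $r$ new columns vanish on
$U_k$, and their remaining entries are $-\log|x_j^{1-\sigma}|_{w_i}$.
The other columns, restricted to $U_k$, form the regulator matrix of
$k$ with $d$ columns doubled. Thus
$$ R_F = 2^d R_k \cdot (U^\chi : U_F^{1-\sigma})\, R_\chi, $$
and (\ref{E1}) follows.

\subsection*{Construction of $\psi$}
The map $\psi$ is a concrete form of the complex studied in \cite{BKS};
we build it directly from Tate's sequence. For a finite set $\Sigma$ of
places of $k$, let $Y_\Sigma(F)$ be the free abelian group on the
places of $F$ above $\Sigma$, and $X_\Sigma(F)$ its subgroup of
elements of degree $0$. We drop the field from the notation if it is
$K$. The following fact will be used several times.

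\begin{lemma}\label{L1}
Let $M' \subseteq M$ be finitely generated $G$-modules such that $M/M'$
is torsion free, and let $N$ be cohomologically trivial. Then every
$G$-homomorphism $M' \to N$ extends to $M$.
\end{lemma}

\begin{proof}
We have $\Ext^1_G(M/M',N) = H^1(G,\Hom(M/M',N))$, and $\Hom(M/M',N)$ is
cohomologically trivial by \cite[IX, \S 5]{Se}.
\end{proof}

Every ray class of $K$ contains infinitely many primes of degree $1$.
So there is a finite set $W$ of primes of $k$, disjoint from $S \cup T$
and split completely in $K$, such that $\Cl_{S',T}(K) = 1$ for
$S' = S \cup W$. Let $\widetilde U$ be the group of all $S'$-units of
$K$, put $U' = \widetilde U \cap K_T^\times$, and let $\kappa$ be the
product of the multiplicative groups of the residue fields of $K$ above
$T$. The triviality of $\Cl_{S',T}(K)$ means that the $S'$-class group
of $K$ is trivial and that the reduction map $\widetilde U \to \kappa$
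is onto.

As $S'$ contains the infinite and the ramified places and the
$S'$-class group of $K$ is trivial, Tate's theorem (\cite{Ta1},
\cite[II, \S 5]{Ta2}) provides an exact sequence
$$ 0 \lra \widetilde U \lra A \lra B \lra X_{S'} \lra 0 $$
of finitely generated $G$-modules with $A$ cohomologically trivial and
$B$ free. The module $\kappa$ is cohomologically trivial because $T$ is
unramified. By Lemma \ref{L1}, the reduction map extends to a
surjection $A \to \kappa$; let $P$ be its kernel. Then $P$ is
cohomologically trivial, $P \cap \widetilde U = U'$, and $P$ has the
same image in $B$ as $A$. Since $U'$ and $B$ are torsion free, so is
$P$, and hence $P$ is projective \cite[IX, \S 5]{Se}.

Because $V \ne S$, the projection $X_{S'} \to Y_{V \cup W}$ is onto,
and its kernel is $X = X_{S \setminus V}$. The module $Y_{V \cup W}$ is
free of rank $r + |W|$. So the kernel $B_0$ of $B \to Y_{V \cup W}$ is
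projective, and we have an exact sequence
$$ \begin{CD}
   0 @>>> U' @>>> P @>{\partial}>> B_0 @>>> X @>>> 0.
   \end{CD} $$
The divisor map $U' \to Y_W$ has kernel $U$, and by Lemma \ref{L1} it
extends to a map $\delta: P \to Y_W$. We put
$$ Q = B_0 \oplus Y_W, \qquad \psi = (\partial,\delta): P \lra Q. $$
Then $\ker \psi = U$. Since $U'$ and $X_{S'}$ have the same $\Z$-rank,
$P$ and $B$ have the same rank, and this exceeds the rank of $Q$ by $r$.

\subsection*{Proof of (\ref{E2})}
For a subgroup $H$ of $G$, let $C_H$ be the cokernel of
$\psi: P^H \to Q^H$, and let $N_H = \sum_{g \in H} g$. On a projective
module, $N_H$ induces an isomorphism from the coinvariants to the
invariants. Hence $B_0^H/\partial P^H$ is isomorphic to the group $X_H$
of coinvariants, the class of $N_Hb$ corresponding to that of $b$. If
$F$ is the fixed field of $H$, restriction of places now gives a
surjection
$$ \pi_H: C_H \lra B_0^H/\partial P^H \simeq X_H
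          \lra X_{S \setminus V}(F). $$

\begin{lemma}\label{L2}
The kernel of $\pi_H$ is finite of order $h_F$.
\end{lemma}

Let us first deduce (\ref{E2}) from this lemma. If $\chi = 1$ is
minimal, then $X_{S \setminus V}(k) = 0$ and $\# C_G = h_k$, as
claimed. Let $\chi \ne 1$ be minimal, and take $H = \ker \chi$. Since
$P$ and $Q$ are projective, the rows of the commutative diagram
$$ \begin{CD}
  0 @>>> P^G @>>> P^H @>{1-\sigma}>> P^\chi @>>> 0 \\
  @. @VV{\psi}V @VV{\psi}V @VV{\psi}V @. \\
  0 @>>> Q^G @>>> Q^H @>{1-\sigma}>> Q^\chi @>>> 0
   \end{CD} $$
are exact. By the snake lemma, the induced map $j: C_G \to C_H$
satisfies
$$ \ker j \simeq U^\chi/U_F^{1-\sigma}, \qquad
   \cok j \simeq \cok \psi^\chi. $$
No place in $S \setminus V$ splits in $F$. So $X_{S \setminus V}(F)$
can be identified with $X_{S \setminus V}(k) \simeq \Z^d$, and $\sigma$
acts trivially on it. From $N_Gb = N_H(1+\sigma)b$ we see that
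$\pi_H \circ j = 2\pi_G$. Lemma \ref{L2} therefore gives
$$ \frac{\# \cok j}{\# \ker j} = 2^d\, \frac{h_F}{h_k}, $$
and this is (\ref{E2}).

\begin{proof}[Proof of Lemma \ref{L2}]
Let $h'$ be the order of $\Cl_{S',T}(F)$. The kernel of
$C_H \to B_0^H/\partial P^H$ is $Y_W^H/\delta(U'^H)$. Since $W$ splits
completely, $Y_W^H$ is the group of divisors of $F$ supported above
$W$. The quotient is thus the kernel of
$\Cl_{S,T}(F) \to \Cl_{S',T}(F)$, and it has order $h_F/h'$.

Next, $H_1(H,\Z) = H$, and by Shapiro's lemma the image of
$H_1(H,Y_{S \setminus V})$ in this group is the subgroup $D$ generated
by the decomposition groups in $H$ of the places above $S \setminus V$.
The homology sequence of $0 \to X \to Y_{S \setminus V} \to \Z \to 0$
shows that the kernel of $X_H \to X_{S \setminus V}(F)$ is $H/D$.

It remains to prove $(H:D) = h'$. The class field $F'$ of $F$ belonging
to $\Cl_{S',T}(F)$ is the largest abelian extension that is unramified
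outside $T$, at most tamely ramified above $T$, and split completely
above $S'$. The extension $F'K/K$ has the same three properties, so it
is trivial by the choice of $W$, and $F' \subseteq K$. As $K/F$ is
unramified outside $S$ and split above $V \cup W$, it follows that $F'$
is the fixed field of $D$.
\end{proof}

\subsection*{Proof of (\ref{E3})}
Let $Z$ be the group of all $a \in k_T^\times$ whose valuations outside
$S$ are even. Writing $(a) = \fa^2$ in the ring of $S$-integers and
mapping $a$ to the class of $\fa$, we get an exact sequence
$$ 1 \lra U_k/U_k^2 \lra Z/(k_T^\times)^2 \lra \Cl_{S,T}(k)[2] \lra 1. $$
Since $U_k$ is free of rank $|S|-1$, the middle term has dimension
$|S|-1+t$. We will embed it into the kernel in (\ref{E3}).

Let $a \in Z$. As $\Cl_{S',T}(K) = 1$, the ideal $\fa$ has a generator
$\beta \in K_T^\times$ in the ring of $S'$-integers of $K$, and
$u = a\beta^{-2}$ lies in $U'$. The class of $u$ in $U'/U'^2$ depends
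only on $a$, and it depends multiplicatively on $a$. It is fixed by $G$,
because $u^{g-1} = (\beta^{1-g})^2$ and $\beta^{1-g} \in U'$. We have
$\partial u = 0$, and $\delta u \in 2Y_W$ since $a$ has even valuations
at $W$. Now $P/U'$ is torsion free, so $U'/U'^2$ is a submodule of
$P/2P$. We have thus defined a homomorphism from $Z/(k_T^\times)^2$ to
the kernel in (\ref{E3}).

Suppose that $u \in U'^2$. Then $a = \gamma^2$ for some
$\gamma \in K_T^\times$. For $g \in G$, the element
$\gamma^{g-1} = \pm 1$ lies in the torsion free group $U$, and so it
equals $1$. Hence $\gamma \in k_T^\times$, and our homomorphism is
injective. This completes the proof of Prop. \ref{P1}.

\subsection*{Proof of Theorems \ref{T2} and \ref{T3}}
The group $E$ is an extension of the $2$-torsion of the $S$-class group
by the $S$-units modulo squares, so that
\begin{equation}\label{E6}
  \dim E = |S| + \rho.
\end{equation}
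Write $K = k(\sqrt{\Gamma}\,)$, where
$\Gamma \subseteq k^\times/k^{\times 2}$ has dimension $m$. Then
$\Gamma \subseteq E$, and the elements of $\Gamma$ are squares in $k_v$
for all $v \in V$.

Assume the hypotheses of Theorem \ref{T2}, and let $V$ consist of $r_0$
finite and $r_1$ real places. Remove the $r_0$ finite places from $S$,
call the resulting set $S_0$, and define $E_0$ and $\rho_0$ for $S_0$ as
$E$ and $\rho$ were defined for $S$. Then
$\dim E_0 = |S| - r_0 + \rho_0$, and $\Gamma$ lies in the kernel of
$$ \lambda: E_0 \lra \prod_{v \in V} k_v^\times/k_v^{\times 2}. $$
Let $E_1 \subseteq E_0$ be the Kummer group of the largest unramified
multiquadratic extension of $k$ in which $S_0$ splits completely. By
class field theory, $E_1$ has dimension $\rho_0$, and
$E_1 \cap \ker \lambda$ has dimension $\rho$. The elements of $E_1$ are
totally positive, while the units of $k$ supply all signs at the real
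places in $V$. The image of $\lambda$ therefore has dimension at least
$\rho_0 - \rho + r_1$, and
$$ m \le (|S| - r_0 + \rho_0) - (\rho_0 - \rho + r_1) = |S| + \rho - r. $$
Since $\rho \le t$, Theorem \ref{T2} follows from Theorem \ref{T1}.

Now take $V = \{v\}$. If $v$ is finite or real, the hypotheses of
Theorem \ref{T2} are satisfied, in the real case because of the unit
$-1$. If $v$ is complex and $\Gamma \ne E$, then $m \le |S|+\rho-1$ by
(\ref{E6}), and Theorem \ref{T1} applies. In all these cases Rubin's
conjecture holds for every $T$ with $U$ torsion free, and this proves
Theorem \ref{T3}.

\section{Signs}
The proof of Theorem \ref{T1} never uses the signs of the $c_\chi$. We
give two examples. The first shows how this works in the boundary case,
and the second shows why the proof stops there. Both concern base
fields over which Stark's conjecture is known, and were chosen because
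they can be checked by hand.

Let $k = \Q$, $K = \Q(\sqrt2,\sqrt3,\sqrt5\,)$ and
$S = \{\infty,2,3,5\}$, so that $m = 3 = |S|+\rho-1$. The minimal
characters belong to the fields $\Q(\sqrt{n}\,)$ with
$n = 2, 3, 5, 15, 30$. If $\eps_n$ denotes the fundamental unit, the
values $L_S'(0,\chi)$ are
$$ 4\log\eps_2, \quad 2\log\eps_3, \quad 4\log\eps_5, \quad
   2\log\eps_{15}, \quad 2\log\eps_{30}. $$
The Stark unit is therefore the inverse of
$\alpha = \eps_2\, \eps_5 \sqrt{\eps_3} \sqrt{\eps_{15}}
\sqrt{\eps_{30}}$, where
$$ \eps_2 = 1+\sqrt2, \qquad \eps_5 = \frac{1+\sqrt5}2, \qquad
   \sqrt{\eps_3} = \frac{1+\sqrt3}{\sqrt2}, $$
$$ \sqrt{\eps_{15}} = \frac{\sqrt3+\sqrt5}{\sqrt2}, \qquad
   \sqrt{\eps_{30}} = \sqrt5+\sqrt6. $$
Each of the five factors has conjugates of both signs, so none of them
satisfies (c) on its own. But if $g$ changes the sign of just one of
$\sqrt2$, $\sqrt3$, $\sqrt5$, then $\alpha^{1-g}$ equals
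$$ \eps_2^2\, \eps_{30}, \qquad \eps_3\, \eps_{15}\, \eps_{30}, \qquad
   \eps_5^2\, \eps_{15}\, \eps_{30}, $$
respectively, and these are squares in $K$, as (c) requires. Changing
the sign of one of the $L$-values would invert one factor of $\alpha$.
This alters $\alpha$ by a square and does not affect (c).

Now let $k = \Q(i)$, $K = k(\sqrt{i},\sqrt{1+i}\,)$,
$S = \{\infty,(1+i)\}$, $V = \{\infty\}$ and $T = \{(2+i)\}$. Then
$K = k(\sqrt{E}\,)$, and $h_k = 1$ because $i$ generates the
multiplicative group modulo $2+i$. Thus $m = 2$ and $|S|+t-r = 1$, and
(\ref{E4}) fails by one. Lemma \ref{L2} gives $C_G = 0$. By Nakayama's
lemma, $\psi$ becomes surjective over $\Lambda$, and $U$ becomes free of
rank $1$. Choose $\phi_1$ so that it induces an isomorphism over
$\Lambda$. By (\ref{E5}), the four numbers $\chi(\theta)$ are then odd.
The coefficient of the identity in $\theta$ is
$\frac14 \sum_\chi \chi(\theta)$, and changing one sign alters it by an
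odd multiple of $\frac12$.

Here the conjecture does depend on the signs, and so (\ref{E4}) cannot
be relaxed by any argument that uses only the absolute values
$|c_\chi|$. For imaginary quadratic $k$ the missing information is
supplied by elliptic units. For a general field $k$ with one complex
place I do not know how to obtain it, and the case $K = k(\sqrt{E}\,)$
of Stark's conjecture remains open.

\end{document}
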